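# Hidden correlations from a single sparse network: the exact limit of depoissonization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fronczak and Fronczak showed how hidden correlations follow from the exactly known degree correlations of an infinite network. We solve this inverse problem for one observed network of $N$ nodes with bounded average degree. An explicit procedure recovers the Hankel transform of the hidden correlations up to the frequency $(1-o(1))\ln N$, for arbitrary hidden attributes and even when the degree variance is infinite. For correlations of Sobolev smoothness $\beta$ and squared Sobolev norm at most $Q$, its mean square error is at most $(1+o(1))Q/(\ln N)^\beta$. We prove that both the rate and the constant are optimal in scale-free networks with any exponent $\gamma>2$. No method does better, even if it uses the whole adjacency matrix and knows the distribution of hidden variables. Without smoothness, the optimal error in a transport distance is of order $(\ln N)^{-1/2}$.

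## I. Introduction

Random networks with hidden variables are a standard model of degree correlations [1–3]. Imagine that each person in a social network has a sociability $h$, the expected number of acquaintances. A survey records who knows whom, but not the values of $h$. How well can it tell whether sociable people prefer one another? In mathematical terms, we ask for the joint distribution $R(h,h')$ of hidden variables at the two ends of a link.

Fronczak and Fronczak [4] answered this question when the joint degree distribution $P(k,k')$ of the infinite network is known exactly. They noticed that $P$ is essentially a Poisson transform of $R$, and inverted it through the Fourier transform of a generating function. Their formula cannot be applied directly to a measured network. The generating function of a finite histogram is a polynomial, so the formula returns derivatives of a delta function at the origin.

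Later work has approached the problem from three sides.

- Optimal rates for estimating the connection kernel are known [5, 6], and consistency has been extended to heavy tails [7]. These methods need a diverging average degree. Rates at bounded average degree were raised as an open direction in [8].
- At bounded average degree, Bickel, Chen and Levina [9] estimate each fixed tree density. They show that such densities identify the kernel under conditions that exclude power laws, but give no rate for the kernel. Abbe, Li and Sly [10] recover the part of a bounded kernel above the Kesten–Stigum threshold. They assume equal expected degrees, in which case $R(h,h')$ is trivial.
- For independent Poisson counts, logarithmic rates for the mixing distribution are well known [11–14]. These results do not carry over to networks. Upper bounds must deal with the dependence created by hubs. Lower bounds must deal with the fact that a network contains much more than its degrees.

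Here we give an inversion that works on one sparse network and prove that it is asymptotically optimal, including the constant. To our knowledge, neither a rate nor a lower bound was previously available for this problem. The central step is to construct correlated scale-free networks that cannot be distinguished from uncorrelated ones.

Section II defines the model. Section III presents the procedure, its limits and two examples. We conclude in Sec. IV. The longer proofs are in the Appendix.

## II. Sparse networks with hidden variables

### A. Construction procedure

Let $\kappa(x,y)\ge0$ be a symmetric measurable function on any probability space. The network is built in two steps:

i. give each of $N$ nodes an independent attribute $x_i$;

ii. link each pair independently with probability $r(x_i,x_j)=1-e^{-\kappa(x_i,x_j)/N}$.

This form of the rule $r\simeq\kappa/N$, used by Norros and Reittu [15], needs no structural cutoff. Write $\langle\cdot\rangle$ for the average over independent attributes. The hidden variable of a node is $h(x)=\langle\kappa(x,\cdot)\rangle$, and $\mu=\langle h\rangle$ is the limiting average degree.

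For $0<\delta\le1$ and $A\geq 1$, let $\mathcal K$ be the class of models with

$$\langle\kappa^{1+\delta}\rangle\le A,\qquad \mu\ge1/A. \tag{1}$$

Jensen's inequality then gives $\langle h^{1+\delta}\rangle\le A$. Below, $C$ and $c$ are positive constants that do not depend on $N$ and may change from line to line.

### B. Two-point correlations

Let $R(h)$ be the distribution of $h(x)$. Let $R(h,h')$ be the distribution of $(h(x),h(y))$ when the pair $(x,y)$ is weighted by $\kappa(x,y)/\mu$. Its marginal is $\rho(h)=hR(h)/\mu$, and the hidden correlation function is

$$\Delta(h,h')=R(h,h')-\rho(h)\rho(h'). \tag{2}$$

If the attribute is $h$ itself, as in [4], these quantities determine the whole model:

$$\kappa(h,h')=\frac{hh'}{\mu}\left[1+\frac{\Delta(h,h')}{\rho(h)\rho(h')}\right]. \tag{3}$$

The uncorrelated kernel is $\kappa_0=hh'/\mu$. We call a density $R(h)$ *scale-free* if, for some $\gamma>2$ and $m,c_1,c_2>0$,

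$$c_1h^{-\gamma}\le R(h)\le c_2h^{-\gamma}\qquad(h\ge m). \tag{4}$$

## III. Hidden correlations from one observed network

### A. Depoissonization with Laguerre polynomials

The Laguerre polynomials satisfy, for $s\ge0$ [16],

$$\sum_{k\ge0}\frac{e^{-h}h^k}{k!}L_k(s)=J_0(2\sqrt{sh}),\qquad |L_k(s)|\le e^{s/2}. \tag{5}$$

The Hankel transform $\tilde f(s)=\int_0^\infty f(h)J_0(2\sqrt{sh})\,dh$ preserves the $L^2$ norm $\|\cdot\|$ and is its own inverse. We apply it in both variables and set

$$\Phi(s,t)=\iint R(h,h')J_0(2\sqrt{sh})J_0(2\sqrt{th'})\,dh\,dh'. \tag{6}$$

Then $|\Phi|\le1$ and $\tilde\Delta(s,t)=\Phi(s,t)-\Phi(s,0)\Phi(0,t)$.

In the infinite network, the excess degrees at the ends of a link are conditionally independent Poisson variables with means $h$ and $h'$ [2, 4]. Hence

$$\Phi(s,t)=\sum_{k,k'}P(k,k')L_{k-1}(s)L_{k'-1}(t). \tag{7}$$

This series converges absolutely for all $s,t\ge0$. Its one-variable form is classical in quantum optics [17], where Hankel inversion with a cutoff has also been used [18]. Our task is to find the frequencies at which one finite network determines $\Phi$.

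### B. How to extract hidden correlations

The factor $e^{(s+t)/2}$ amplifies every departure from Poisson statistics, including those caused by hubs and triangles. We therefore remove both. The removal of hubs borrows the idea of acquaintance immunization [19].

Choose $\varepsilon$ with $(\ln N)^{-1/2}\le\varepsilon\le1/2$, and put

$$T=(1-\varepsilon)\ln N,\qquad \eta=N^{-\varepsilon/8}.$$

The procedure has three steps:

i. pick $\lceil\eta N\rceil$ nodes at random, and delete them together with all their neighbors;

ii. in the remaining network compute

$$S(s,t)=\frac1N\sum_{(i,j)}L_{k_i-1}(s)L_{k_j-1}(t), \tag{8}$$

where the sum runs over ordered linked pairs with no common neighbor;

iii. set $\hat\Phi(s,t)=S(s,t)/S(0,0)$, clipped to $[-1,1]$, with $\hat\Phi=0$ if $S(0,0)=0$.

**Result 1.** *There are constants $C,c$, depending only on $\delta$ and $A$, such that for every model in $\mathcal K$,*

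$$\mathbb E\,|\hat\Phi(s,t)-\Phi(s,t)|\le CN^{-c\varepsilon}\qquad(s,t\ge0,\ s+t\le T). \tag{9}$$

The proof is in Appendix A. It requires neither a giant component nor a spectral condition.

Our estimate $\hat\Delta$ is the inverse Hankel transform of the function equal to $\hat\Phi(s,t)-\hat\Phi(s,0)\hat\Phi(0,t)$ for $s+t\le T$, and to zero elsewhere. Since $\Phi$ and $\hat\Phi$ are bounded by one, Parseval's identity and (9) give

$$\mathbb E\|\hat\Delta-\Delta\|^2\le CT^2N^{-c\varepsilon}+\iint_{s+t>T}\tilde\Delta^2\,ds\,dt. \tag{10}$$

### C. Correlated networks that look uncorrelated

What happens just above the frequency $\ln N$? Fix a scale-free $R(h)$, a number $0<\varepsilon<1/2$ and an integer $l\ge1$. Put $n=2l+2$ and

$$\sigma=\tfrac12(1+3\varepsilon)\ln N.$$

Let $\chi(x)=x^{n-1/2}e^{-\varepsilon x}\cos(2\sqrt{\sigma x})$ for $x>0$, and $\chi(x)=0$ otherwise. Define

$$\psi(h)=c_0\sigma^{-1/2}\chi'(h-m),\qquad \phi=\psi/\rho, \tag{11}$$

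with $\phi=0$ below $m$. Clearly $\int\psi=0$. The function $\psi$ decays exponentially, uniformly in $\sigma\ge1$. By (4), we can therefore fix $c_0>0$ so that

$$(1+h)|\phi(h)|\le1. \tag{12}$$

For $|a|\le1$, let $\mathbb P_a$ be the law of the network with kernel

$$\kappa_a(h,h')=\frac{hh'}{\mu}\,[1+a\phi(h)\phi(h')]. \tag{13}$$

All these models have the same $R(h)$. Their correlation function is $\Delta_a=a\psi(h)\psi(h')$.

**Result 2.** *If $a=a_N\to0$, however slowly, then the total variation distance between $\mathbb P_a$ and $\mathbb P_0$ tends to zero.*

The proof is in Appendix C. The statement concerns the entire network, so it covers cycle counts, spectra and every other observable.

We also need to know where the frequencies of $\psi$ lie. Appendix B shows that $\|\psi\|$ has a positive limit as $N\to\infty$, and that

$$\lim_{N\to\infty}\frac{\int s^{2l}\tilde\psi(s)^2\,ds}{\sigma^{2l}\|\psi\|^2}=1+O(\varepsilon), \tag{14}$$

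where the implied constant depends only on $l$ and $m$.

### D. The smallest possible error

For $\beta,Q>0$, let $\mathcal S$ consist of the models in $\mathcal K$ whose $\Delta$ is square integrable and obeys

$$\iint(s+t)^\beta\,\tilde\Delta(s,t)^2\,ds\,dt\le Q. \tag{15}$$

For $\beta=1$, the left side equals $\iint[h(\partial_h\Delta)^2+h'(\partial_{h'}\Delta)^2]\,dh\,dh'$. Let $\mathcal S_R\subset\mathcal S$ consist of the models of the form (3) with a prescribed $R(h)$.

**Result 3 (main result).** *Let $R(h)$ be scale-free with any $\gamma>2$. Let $\delta<\gamma-2$ and $A>\max\{\langle\kappa_0^{1+\delta}\rangle,1/\mu\}$. Compute $\hat\Delta$ with $\varepsilon=(\ln N)^{-1/2}$. Then, as $N\to\infty$,*

$$\sup_{\mathcal S}\mathbb E\|\hat\Delta-\Delta\|^2\ \sim\ \inf_D\,\sup_{\mathcal S_R}\mathbb E\|D-\Delta\|^2\ \sim\ \frac{Q}{(\ln N)^\beta}. \tag{16}$$

*The infimum is over all, possibly randomized, functions $D$ of the adjacency matrix.*

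The competitor $D$ may depend on $R(h),\beta,Q,\delta$ and $A$. Our procedure uses none of them. The error is dominated by the unresolved frequencies, as in Efromovich's analysis of supersmooth deconvolution for independent data [20].

*Proof.* Since $\mathcal S_R\subset\mathcal S$, it suffices to bound the first expression from above and the second from below. By (10) and (15), the first is at most

$$C(\ln N)^2e^{-c\sqrt{\ln N}}+Q\,(\ln N-\sqrt{\ln N})^{-\beta}\sim Q(\ln N)^{-\beta}.$$

For the lower bound, use the models (13) with $2l\ge\beta$ and a small fixed $\varepsilon$. Treat $s$ and $t$ as independent variables with density $\tilde\psi^2/\|\psi\|^2$. The inequalities of Hölder and Minkowski, together with (14), give for large $N$

$$\mathbb E(s+t)^\beta\le\big[2(\mathbb E s^{2l})^{1/(2l)}\big]^\beta\le(1+C_1\varepsilon)(\ln N)^\beta,$$

with $C_1$ independent of $\varepsilon$. Choose $a>0$ so that

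$$\|\Delta_a\|^2=a^2\|\psi\|^4=\frac{Q}{(1+C_1\varepsilon)(\ln N)^\beta}. \tag{17}$$

Then $\Delta_{\pm a}$ obey (15). Moreover $a\to0$ and $\kappa_{\pm a}\le(1+a)\kappa_0$, so both models eventually belong to $\mathcal S_R$.

Every $D$ satisfies $\|D-\Delta_a\|^2+\|D+\Delta_a\|^2\ge2\|\Delta_a\|^2$. Sum this inequality against $\min(\mathbb P_a,\mathbb P_{-a})$, whose total mass tends to one by Result 2. One of the two mean square errors is then at least $(1-o(1))\|\Delta_a\|^2$. Letting $\varepsilon\to0$ proves (16). ∎

Two consequences follow. First, no estimate can have a uniform error $N^{-c}$ on a larger triangle $s+t\le(1+\varepsilon)\ln N$ throughout $\mathcal K$. Otherwise (10) would contradict (16).

Second, detection has a sharp threshold. Suppose that, within $\mathcal S_R$, we must decide between $\Delta=0$ and $\|\Delta\|^2\ge\theta Q/(\ln N)^\beta$.

- For $\theta>1$, the part of $\|\Delta\|^2$ inside the triangle is at least $(\theta-1-o(1))Q/(\ln N)^\beta$ under the alternative. By (9), the test $\|\hat\Delta\|^2>(\ln N)^{-\beta-1}$ has vanishing error probabilities.
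- For $\theta<1$, the models (17) show that, in the worst case, no test asymptotically beats guessing.

### E. Some remarks on networks without smoothness

When $R(h,h')$ has no density, a weaker distance is needed. Define

$$d(R,R')=\sup_f\left|\iint f\,(R-R')\right|,$$

where $|f|\le1$ and $f$ is 1-Lipschitz as a function of $(\sqrt h,\sqrt{h'})$.

**Result 4.** *With $\delta$ and $A$ as in Result 3, the quantity $\inf_{\hat R}\sup_{\mathcal K}\mathbb E\,d(\hat R,R)$ is of exact order $(\ln N)^{-1/2}$. This order is attained by an estimate that is itself a model in $\mathcal K$, and so can be used to generate networks.*

*Proof.* Attach independent uniform angles to form $\xi=(\sqrt h\,e^{i\alpha},\sqrt{h'}e^{i\alpha'})\in\mathbb R^4$. Its characteristic function at $(u,v)\in\mathbb R^2\times\mathbb R^2$ is $\Phi(|u|^2/4,|v|^2/4)$, and $f$ becomes a 1-Lipschitz function of $\xi$. By (1), $\mathbb E|\xi|^{2\delta}\le2A^2$.

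Cut $f$ off linearly between the radii $T^{1/(4\delta)}$ and $2T^{1/(4\delta)}$. Then convolve it with $T^2p(\sqrt T\xi)$, where $p$ is a fixed probability density with finite first moment and Fourier transform supported in the ball of radius 2. Each operation changes the average of $f$ by at most $CT^{-1/2}$. The Fourier transform of the resulting function is bounded by $CT^{1/\delta}$ and vanishes for $s+t>T$. Thus, for any two models in $\mathcal K$,

$$d(R,R')\le CT^{-1/2}+CT^{1/\delta}\iint_{s+t\le T}|\Phi-\Phi'|. \tag{18}$$

Take $\varepsilon=(\ln N)^{-1/2}$. Fix a countable family in $\mathcal K$ whose transforms are dense, in $L^1$ of the triangle, among those of $\mathcal K$. Select its first member whose distance to $\hat\Phi$ is within $1/N$ of the infimum. Then (9) and (18) give the upper bound. We make no efficiency claim for this selection.

For the lower bound, fix $\varepsilon$ and $l$ in (11). Result 2 holds for every sequence $a_N\to0$. Hence there is a fixed $a>0$ for which $\mathbb P_a$ and $\mathbb P_{-a}$ are eventually within $1/2$ in total variation. The function $f=c\,\sigma^{-1/2}\psi(h)\psi(h')$ is admissible for small $c$, and shows that the two models are at distance at least $2ca\|\psi\|^4\sigma^{-1/2}$. The triangle inequality and the two-point argument above finish the proof. ∎

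### F. Examples

*1. Exponential networks.* The correlated examples of [4] have

$$\Delta=\pm(\rho_\mu-\rho_q)(h)\,(\rho_\mu-\rho_q)(h'),\qquad \rho_q(h)=he^{-h/q}/q^2,\quad q\le\mu.$$

Their kernels are at most $Chh'$, so (1) holds for some $A$. Since $\tilde\rho_q(s)=(1-qs)e^{-qs}$, the last term in (10) is $O(e^{-qT})$. With $\varepsilon=1/2$, the procedure recovers these correlations with an error that decays as a power of $N$.

*2. Scale-free networks.* For $R(h)=(\gamma-1)m^{\gamma-1}h^{-\gamma}$, $h\ge m$, the optimal error (16) depends on neither $\gamma$ nor $m$. In particular, nothing changes at $\gamma=3$. For $\beta=1$, halving the worst-case mean square error requires squaring the number of nodes.

## IV. Conclusions

We have turned the depoissonization of [4] into a procedure for a single sparse network and found its exact worst-case accuracy. Hidden correlations can be measured up to the frequency $s+t\simeq\ln N$. Just above it there are correlated scale-free networks that no observation separates from uncorrelated ones. In the worst case, two-point degree statistics of the pruned network are therefore as good as the full adjacency matrix.

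The lower bounds are worst-case statements and use the heavy tail of $R(h)$. We have not determined the optimal constant for a prescribed light-tailed $R(h)$. Nor have we shown that every individual frequency outside the triangle is inaccessible.

## Appendix

### A. Proof of Result 1

We may assume that $N$ is large. Put $K=2\eta^{-1}\ln N$ and $\lambda(x)=N\langle r(x,\cdot)\rangle$, so that $\lambda\le\min\{h,N\}$. We use two inequalities:

$$0\le\kappa-Nr\le\kappa^{1+\delta}N^{-\delta},\qquad \mathbb E[\kappa\min(2,Z)]\le C(\mathbb EZ)^{\delta/2}\quad(Z\ge0). \tag{A1}$$

The second is Hölder's inequality. It also holds with $h$ or $\lambda$ in place of $\kappa$.

*Hubs.* Call the nodes picked in step i *pilots*. Any other node with $\lambda>K$ survives with probability at most $e^{-\eta K}=N^{-2}$. Deleting all such nodes as well thus changes the outcome with probability at most $1/N$. From now on, $S$ refers to this modified network.

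Condition on the attributes of the pilots. The other $N'=N-\lceil\eta N\rceil$ nodes are kept independently, a node of attribute $x$ with probability

$$\pi(x)=\mathbf 1\{\lambda(x)\le K\}\prod_{\text{pilots }j}[1-r(x,x_j)].$$

Kept nodes are still linked independently with probability $r$. Averaging over the pilots gives $\mathbb E\langle1-\pi\rangle\le\mu/K+2\eta\mu\le C\eta$.

*Variance.* Given its attribute, a kept node has a binomial degree of mean at most $K$. Hence $\mathbb P(k_{\max}>y)\le Ne^{2K-y}$, and $\mathbb Ek_{\max}^4\le CK^4$.

Assign to each node its attribute, its survival mark and the uniform variables deciding its links to earlier nodes. These blocks are independent. Resampling one block changes only those terms of (8) that touch the node or its old or new neighbors. There are at most $Ck_*^2$ such terms, where $k_*$ is the larger of the two maximal degrees. By (5), each is at most $e^{T/2}/N$ in absolute value.

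The Efron–Stein inequality [21] bounds the variance by half the sum of the mean square changes. Therefore

$$\operatorname{Var}(S\mid\text{pilots})\le CK^4e^T/N\le CN^{-\varepsilon/4}. \tag{A2}$$

*Mean.* Fix two kept nodes with attributes $x$ and $y$. The numbers of other kept nodes linked to the first only, to the second only, and to both are multinomial. Call their means $\lambda_1,\lambda_2,\lambda_3$.

Each trial succeeds with probability $q\le2K/N$, and a Bernoulli variable is within $q^2$ of a Poisson variable in total variation. The three counts are thus within $4K^2/N$ of independent Poisson variables. By (5),

$$\mathbb E(S\mid\text{pilots})=\frac{N'(N'-1)}{N^2}\Big\langle Nr\,\pi(x)\pi(y)e^{-\lambda_3}J_0(2\sqrt{s\lambda_1})J_0(2\sqrt{t\lambda_2})\Big\rangle+O\!\left(\frac{K^2e^{T/2}}N\right).$$

The remainder is $O(N^{-1/2})$. We compare the main term with

$$\mu\Phi=\big\langle\kappa\,J_0(2\sqrt{sh(x)})J_0(2\sqrt{th(y)})\big\rangle.$$

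Since $|J_0|\le1$ and $|\partial_hJ_0(2\sqrt{sh})|\le s$, the two integrands differ by at most $\kappa-Nr+\kappa\min(2,Z)$, where

$$Z=C\eta+[1-\pi(x)]+[1-\pi(y)]+\lambda_3+T[h(x)-\lambda_1]+T[h(y)-\lambda_2].$$

All terms are nonnegative. We have $\langle\lambda_3\rangle\le\langle\lambda^2\rangle/N\le AN^{-\delta}$. Also, by (A1),

$$\mathbb E\langle h(x)-\lambda_1\rangle=\mu-\frac{N'-2}{N}\,\mathbb E\langle\pi\lambda\rangle+\mathbb E\langle\lambda_3\rangle\le C\eta^{\delta/2}.$$

The condition $\varepsilon\ge(\ln N)^{-1/2}$ gives $T\le C\eta^{-\delta/4}$, so $\mathbb E\langle Z\rangle\le C\eta^{\delta/4}$. Now (A1) and (A2) yield $\mathbb E|S-\mu\Phi|\le CN^{-c\varepsilon}$.

Finally, treating the cases $S(0,0)\ge\mu/2$ and $S(0,0)<\mu/2$ separately gives

$$|\hat\Phi-\Phi|\le\frac4\mu\big(|S(s,t)-\mu\Phi(s,t)|+|S(0,0)-\mu|\big).$$

This proves (9). ∎

### B. Properties of the oscillating pattern

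*Frequencies.* The function $J_0(2\sqrt{sh})$ is an eigenfunction of $\mathcal D=-\partial_hh\partial_h$ with eigenvalue $s$. The function $\psi$ has $2l$ continuous derivatives, vanishes near zero and decays exponentially. Hence $\int s^{2l}\tilde\psi^2\,ds=\|\mathcal D^l\psi\|^2$.

With $x=h-m$, direct differentiation gives, for $j=0$ and $j=l$,

$$\sigma^{-j}\mathcal D^j\psi=-c_0(1+m/x)^jx^{n-1}e^{-\varepsilon x}\sin(2\sqrt{\sigma x})+O(\sigma^{-1/2}).$$

The remainder is bounded in $L^2$, because only positive powers of $x$ occur in it. By the Riemann–Lebesgue lemma, $\sin^2$ averages to $1/2$. Thus $\|\psi\|$ has a positive limit, and the limit in (14) equals

$$\frac{\int_0^\infty(1+m/x)^{2l}x^{2n-2}e^{-2\varepsilon x}dx}{\int_0^\infty x^{2n-2}e^{-2\varepsilon x}dx}.$$

The substitution $x=y/\varepsilon$ shows that this is $1+O(\varepsilon)$.

*Hidden variable at a given degree.* Let $\langle\cdot\rangle_{k,b}$ be the average with density $R(h)h^ke^{-bh}/I_k(b)$, where $I_k(b)$ is the normalization. Uniformly in $k\ge0$ and $1/2\le b\le3/2$,

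$$I_k(b)\ge c\,k!\,b^{-k}(k+1)^{-\gamma},\qquad\langle(h-k/b)^2\rangle_{k,b}\le C(k+1). \tag{B1}$$

For large $k$, compare with the gamma weight $h^{k-\gamma}e^{-bh}$ by means of (4). Its mass is $\Gamma(k+1-\gamma)b^{\gamma-k-1}$, and its mean square distance from $k/b$ is $[k+1-\gamma+(\gamma-1)^2]/b^2$. The interval $(0,m)$ contributes only $O(k^2m^k)$ to any of these integrals, which is negligible. The finitely many remaining $k$ are covered by continuity in $b$.

*Degrees barely see the pattern.* We claim that, for large $N$,

$$k\,|\langle\phi\rangle_{k,b}|\le N^{-1/4}\qquad(k\ge0,\ |b-1|\le\varepsilon). \tag{B2}$$

A Gaussian integral gives, for $q=p+\varepsilon$ with $\operatorname{Re}q>0$,

$$\int\psi(h)e^{-ph}dh=c_0\sigma^{-1/2}pe^{-pm}(-\partial_q)^n\big[\sqrt{\pi/q}\;e^{-\sigma/q}\big].$$

Put $p=b(1-z)$ with $|z|\le1+\varepsilon/4$. Then $q$ lies in the disk with diameter $[\varepsilon/2,\,2+4\varepsilon]$, so $|q|\ge\varepsilon/2$ and $\operatorname{Re}(1/q)\ge1/(2+4\varepsilon)$. For $k\ge1$, Cauchy's estimate for the coefficient of $z^{k-1}$ gives

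$$\left|\int\psi(h)e^{-bh}\frac{(bh)^{k-1}}{(k-1)!}dh\right|\le C\sigma^ne^{-\sigma/(2+4\varepsilon)}(1+\varepsilon/4)^{-k}.$$

Since $hR\phi=\mu\psi$, division by $I_k(b)$ and (B1) yield

$$k|\langle\phi\rangle_{k,b}|\le C\sigma^nN^{-(1+3\varepsilon)/(4+8\varepsilon)}.$$

As $(1+3\varepsilon)/(4+8\varepsilon)>1/4$, this proves (B2).

### C. Proof of Result 2

We bound a truncated second moment of the likelihood ratio, a strategy familiar from block models [22, 23]. Here the reference model itself has unobserved, heavy-tailed attributes, and Steps 3 and 4 deal with them. Assume $0<|a|<1/6$, and put $w=|a|^{-1/2}\to\infty$.

*Step 1. Multigraphs.* Place a Poisson number of links with mean $\kappa_a(h_i,h_j)/N$ between each pair. Add a Poisson number of loops with mean $\kappa_a(h_i,h_i)/(2N)$ at each node. Erasing loops and merging multiple links gives our network, and cannot increase total variation. It therefore suffices to compare the multigraphs $G$.

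Let $\mathbf k=(k_i)$ be the degrees, with loops counted twice, and let $\mathbf h=(h_i)$. Write $\phi_i=\phi(h_i)$ and

$$2M=\sum k_i,\qquad H=\sum h_i,\qquad Y=\sum h_i\phi_i,\qquad X=\sum k_i\phi_i.$$

If $G$ has multiplicities $n_{ij}$, then

$$\mathbb P_0(G\mid\mathbf h)=\frac{e^{-H^2/(2\mu N)}\prod_ih_i^{k_i}}{(\mu N)^M\prod_{i<j}n_{ij}!\prod_i2^{n_{ii}}n_{ii}!}. \tag{C1}$$

Thus, under $\mathbb P_0$ and given $\mathbf k$, the multigraph is independent of $\mathbf h$. It is obtained by pairing the $2M$ link ends uniformly. The likelihood ratio for the pair $(G,\mathbf h)$ is

$$\Lambda(G,\mathbf h)=e^{-aY^2/(2\mu N)}\prod_{\text{links }ij}(1+a\phi_i\phi_j).$$

*Step 2. Typical events.* Let $\mathcal G$ be the event that

$$\left|\frac{2M}{\mu N}-1\right|\le\frac12,\qquad\left|\frac1{\mu N}\sum_i\langle h\rangle_{k_i,1}-1\right|\le\varepsilon.$$

Let $\mathcal B$ be the event that $Y^2$, $X^2$ and $\sum k_i^2\phi_i^2$ are all at most $wN$. We show that $\mathbb P_a(\mathcal G\cap\mathcal B)\to1$.

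Given $\mathbf h$, the degree $k_i$ has mean $h_i(H+a\phi_iY)/(\mu N)$ and variance at most twice this mean. In probability, $H/N\to\mu$ and $2M/N\to\mu$. The degrees of two fixed nodes converge to independent variables with law $P(k)=I_k(1)/k!$, whose mean is $\mu$.

Chebyshev's inequality then shows that the degree frequencies converge to $P(k)$. Because the mean degree converges too, so does the average of any function of order $k+1$. By (B1) this applies to $\langle h\rangle_{k,1}$, and $\sum_kP(k)\langle h\rangle_{k,1}=\mu$. This settles $\mathcal G$.

By (12), $Y$ is a sum of independent, centered and bounded terms. Given $\mathbf h$ with $H\le2\mu N$, the mean of $X$ is $Y(H+a\sum h_i\phi_i^2)/(\mu N)$, which is at most $4|Y|$ in absolute value. Its variance is at most $4\mathbb E(M\mid\mathbf h)=O(N)$. On the same event, (12) gives $\mathbb E(k_i^2\phi_i^2\mid\mathbf h)\le C$. Markov's inequality now settles $\mathcal B$.

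Define $\mathcal L(G)=\mathbf 1_{\mathcal G}\,\mathbb E_0(\Lambda\mathbf 1_{\mathcal B}\mid G)$. It is at most the likelihood ratio of $G$, so the total variation distance is at most $\mathbb E_0|1-\mathcal L|$. We have shown that $\mathbb E_0\mathcal L\to1$. It remains to prove

$$\mathbb E_0\mathcal L^2\le1+o(1). \tag{C2}$$

Fix $\mathbf k\in\mathcal G$. All bounds below are uniform in $\mathbf k$. By (C1), $\mathbb E_0(\mathcal L^2\mid\mathbf k)$ is the average of $\Lambda(G,\mathbf h)\Lambda(G,\mathbf h')\mathbf 1_{\mathcal B}\mathbf 1_{\mathcal B'}$ over the pairing and over two independent draws $\mathbf h,\mathbf h'$ from $\mathbb P_0(\cdot\mid\mathbf k)$. Primes refer to the second draw. On $\mathcal B\cap\mathcal B'$ the exponential prefactors are $1+o(1)$.

*Step 3. Average over pairings.* To each link end $e$ at node $i$, assign the vector

$$v_e=(1,\ \sqrt a\,\phi_i,\ \sqrt a\,\phi_i',\ a\phi_i\phi_i'),$$

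which is complex when $a<0$. If $e'$ is a link end at node $j$, the bilinear product $v_e\cdot v_{e'}$ equals $(1+a\phi_i\phi_j)(1+a\phi_i'\phi_j')$.

Let $W$ be the average, over pairings, of the product of these factors. Let $g=(g_0,g_\perp)$ be a standard Gaussian vector in $\mathbb R\times\mathbb R^3$. Wick's formula and the inequality between arithmetic and geometric means give

$$W=\frac{\mathbb E\prod_e(g\cdot v_e)}{(2M-1)!!}\le\frac{\mathbb E(g^{\mathsf T}\Gamma g)^M}{(2M-1)!!},\qquad\Gamma=\frac1{2M}\sum_e\operatorname{Re}(v_e\bar v_e^{\mathsf T}).$$

The matrix $\Gamma$ is positive semidefinite and $\Gamma_{00}=1$. Its lower $3\times3$ block has trace at most $\tau=3|a|<1/2$. The remaining part $y$ of its first row obeys

$$|y|^2\le\frac{|a|(X^2+X'^2)+a^2V^2}{(2M)^2},\qquad V=\sum_ik_i\phi_i\phi_i'.$$

Since $2|g_0||y||g_\perp|\le2|y|^2g_0^2+|g_\perp|^2/2$, the largest eigenvalue lies between $1$ and $1+2|y|^2$. The trace then shows that the other three are at most $\tau$. Furthermore,

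$$\frac{\mathbb E(g_0^2+\tau|g_\perp|^2)^M}{(2M-1)!!}=\sum_{j=0}^M\frac{\tau^j\,\mathbb E|g_\perp|^{2j}}{j!}\prod_{i=0}^{j-1}\frac{M-i}{2(M-i)-1}\le(1-2\tau)^{-3/2}.$$

Consequently, on $\mathcal B\cap\mathcal B'$,

$$W\le(1-2\tau)^{-3/2}e^{2M|y|^2}\le(1+o(1))\exp\frac{2a^2V^2}{\mu N}. \tag{C3}$$

*Step 4. Average over hidden variables.* The function $b\mapsto(\mu N)^{-1}\sum_i\langle h\rangle_{k_i,b}$ is continuous and decreasing. On $\mathcal G$, its value at $1$ is within $\varepsilon$ of $1$. It therefore has a fixed point $b$ with $|b-1|\le\varepsilon$.

Let $\Pi$ be the product of the distributions defining $\langle\cdot\rangle_{k_i,b}$. Completing the square in (C1) shows that $\mathbb P_0(\cdot\mid\mathbf k)$ has density $F/\mathbb E_\Pi F$ with respect to $\Pi$, where

$$F=\exp\left[-\frac{(H-b\mu N)^2}{2\mu N}\right]\le1.$$

By the choice of $b$, we have $\mathbb E_\Pi H=b\mu N$. By (B1), $\operatorname{Var}_\Pi H\le C\sum(k_i+1)\le CN$. Jensen's inequality gives $\mathbb E_\Pi F\ge c$, so

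$$\mathbb P_0(\cdot\mid\mathbf k)\le C\,\Pi. \tag{C4}$$

This holds even for $\gamma<3$, where the unconditional fluctuations of $H$ far exceed $\sqrt N$.

Write $f_i=\langle\phi\rangle_{k_i,b}$ and split

$$V=\sum k_i\phi_i(\phi_i'-f_i)+\sum k_if_i(\phi_i-f_i)+\sum k_if_i^2.$$

By (B2), $\sum k_if_i^2\le\sum k_i^2f_i^2\le\sqrt N$. On $\mathcal B$ we also have $\sum k_i^2\phi_i^2\le wN$.

Hoeffding's inequality [21] states that a sum of independent variables with values in $[-c_i,c_i]$ deviates from its mean by more than $x$ with probability at most $2\exp(-x^2/(2\sum c_i^2))$. Apply it under $\Pi\otimes\Pi$ to the first sum, conditionally on $\mathbf h$, and to the second sum. This gives

$$(\Pi\otimes\Pi)\big(\mathcal B,\ |V|>\sqrt N+2x\big)\le4e^{-x^2/(2wN)}.$$

Since $a^2w=|a|^{3/2}\to0$, integrating this tail yields

$$\mathbb E_{\Pi\otimes\Pi}\Big[\mathbf 1_{\mathcal B}\big(e^{2a^2V^2/(\mu N)}-1\big)\Big]\to0.$$

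The integrand is nonnegative, so by (C4) the same holds for two draws from $\mathbb P_0(\cdot\mid\mathbf k)$. Together with (C3), this proves (C2) and hence Result 2. ∎
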